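\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CT}{\operatorname{CT}}
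\newcommand{\Weyl}{\mathrm{Weyl}}

\begin{document}

\title[A Serre type presentation]{A Serre type presentation for vertex operator algebras generated by Ising vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that the vertex operator algebra $\W_R$ which Chen and Lam attached to a simply laced Weyl group is defined by relations among pairs of generators. In an arbitrary vertex algebra, Ising vectors that generate $U_{3C}$ along the edges of the Dynkin diagram of $R$, and commute otherwise, always generate a copy of $\W_R$. This is a case of a presentation theorem that holds for every finite graph, and with any root lattice in place of $E_8$. We also prove the conjecture of Chen and Lam that the commutant of the diagonal affine algebra in $V_{E_8}^{\otimes n}$ is generated by its weight two subspace. Finally, we show that every extended Dynkin diagram other than $\tilde A_1$ has exactly nine realizations by simple moonshine type vertex operator algebras, one for each node of McKay's $E_8$ diagram.
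\end{abstract}

\maketitle

\section{Introduction}

Miyamoto \cite{Mi} attached an involution $\tau_e$ to every Ising vector $e$ of a vertex operator algebra (VOA). In the Moonshine VOA these involutions make up the class $2A$ of the Monster. Much is known about two Ising vectors. Lam, Yamada and Yamauchi \cite{LYY1,LYY2} built nine VOAs $U_{1A},U_{2A},\dots,U_{6A}$, each generated by two Ising vectors, from the nodes of the affine $E_8$ diagram. Sakuma \cite{Sa} showed that no other Griess algebra arises from two Ising vectors in a moonshine type VOA with a positive definite form. Ivanov's Majorana theory \cite{Iv} studies, at the level of Griess algebras, how these nine pieces fit together in larger groups.

Chen and Lam \cite{CL1} asked which groups are generated by Miyamoto involutions and what the corresponding VOAs look like. They singled out the \emph{$(2B,3C)$ condition}, under which any two of the given Ising vectors generate $U_{2B}$ or $U_{3C}$. For every root lattice $R$ of type $A$, $D$ or $E$ they constructed a VOA $\W_R\subset V_{R\otimes E_8}$ that realizes the Weyl group of $R$ in this way, and they found its central charge. They conjectured that $\W_{A_{n-1}}$ is the whole commutant of the diagonal affine algebra in $V_{E_8}^{\otimes n}$. Their construction leaves open whether a Weyl group has any other realization.

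For Ising vectors of $\sigma$-type, that is, with $\tau_e=1$, the corresponding questions are settled. Matsuo \cite{Ma} classified the groups, and Jiang, Lam and Yamauchi \cite{JLY1,JLY2} proved that the Griess algebra determines the VOA. In that setting an Ising vector has only two highest weights, and an involution separates them. In ours there are three, and $\tau_e$ does not separate $0$ from $1/2$. We know of no earlier uniqueness theorem for $\W_R$ in rank three or more.

In this article, we determine these VOAs by generators and relations. Let $\Gamma$ be a finite simple graph. We say that Ising vectors $e_i$, indexed by its vertices, \emph{have diagram $\Gamma$} if adjacent ones form a pair of type $3C$ and the other pairs commute. Let $R$ be the root lattice of $\Gamma$, which may be indefinite or degenerate. The construction of Chen and Lam gives such vectors in $V_{R\otimes E_8}$, and we write $\W_\Gamma$ for the subalgebra they generate. Our main results are the following.
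\begin{itemize}
\item[(1)] For every graph $\Gamma$, the algebra $\W_\Gamma$ is universal: any Ising vectors with diagram $\Gamma$, in any vertex algebra, are the images of the generators under a homomorphism from $\W_\Gamma$ (Theorem \ref{main}).
\item[(2)] If $\Gamma$ is a Dynkin diagram, such vectors always generate a copy of $\W_R$. Hence $\W_R$ is the only VOA that realizes the Weyl group, with its reflections, under the $(2B,3C)$ condition (Theorem \ref{dynkin} and Corollary \ref{weyl}). Neither simplicity nor positivity is assumed.
\item[(3)] The conjecture of Chen and Lam is true (Theorem \ref{typeA}). In addition, $\W_{D_n}$ is isomorphic to the commutant of the diagonal affine algebra of type $D_8$ in $V_{E_8}^{\otimes n}$ (Corollary \ref{typeD}).
\item[(4)] If $\Gamma$ is an extended Dynkin diagram other than $\tilde A_1$, there are exactly nine simple moonshine type VOAs generated by Ising vectors with diagram $\Gamma$, up to isomorphisms preserving the generators. They correspond to the nodes of the affine $E_8$ diagram (Theorem \ref{affine}).
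\end{itemize}
Statement (1) is an analogue of Serre's presentation of a semisimple Lie algebra: the relations of rank at most two imply all the others. We prove it with any root lattice in place of $E_8$, so it also gives presentations of parafermion VOAs of type $A$. We do not classify the moonshine type quotients of $\W_\Gamma$ for indefinite $\Gamma$. Uniqueness is therefore not proved here for groups that cannot be generated by a finite or extended Dynkin diagram.

The proof replaces each element of $\W_\Gamma$ by its component of greatest height in the lattice. This degenerates $\W_\Gamma$ to a principal subspace, whose relations are easy to control. Several ingredients come from earlier work. The description of principal subspaces by symmetric functions goes back to Feigin and Stoyanovsky \cite{FS}, and Stoyanovsky \cite{St} used a deformation to compare a principal subspace with an affine VOA. Lemma \ref{schur}(2) is a form of Kawasetsu's duality theorem \cite{Ka}. Lemma \ref{amalgam} is a variant of Roitman's theorem on free vertex algebras \cite{Ro}; see also \cite{MP}. The case of one vertex rests on an identity of Cherednik and Feigin \cite{CF}.

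The article is organized as follows. Section 2 collects what we need on lattice vertex algebras, principal subspaces and Ising vectors. In Section 3 we define $\W_\Gamma$ and identify it with a commutant in type $A$. The presentation theorem is proved in Section 4 and applied to Weyl groups in Section 5. Section 6 treats the extended diagrams.

\section{Preliminary}

We work over $\C$. A vertex algebra need not have a grading or a conformal vector. Its vacuum is $\vac$ and its translation operator is $\partial$. A VOA is of \emph{moonshine type} if $V=\bigoplus_{n\ge0}V_n$, $V_0=\C\vac$ and $V_1=0$. We put $(q)_m=\prod_{n=1}^m(1-q^n)$.

\begin{lem}\label{ordered}
A vertex algebra generated by subalgebras $A_1,\dots,A_r$ is spanned by the coefficients of the products $Y(v_1,z_1)\cdots Y(v_r,z_r)\vac$ with $v_i\in A_i$.
\end{lem}

\begin{proof}
Take any vectors $u_1,\dots,u_p$. For a large even $N$, the series
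\[
\prod_{s<t}(z_s-z_t)^N\,Y(u_1,z_1)\cdots Y(u_p,z_p)\vac
\]
is a power series which does not depend on the order of the operators. Its coefficients span the same space as those of the product itself. We may therefore bring together the factors that come from the same $A_i$. They can then be merged, because $u_{(m)}v_{(n)}w$ is a linear combination of vectors $(u_{(k)}v)_{(l)}w$ \cite[Proposition 4.5.7]{LL}.
\end{proof}

\subsection{Lattice vertex algebras}

Let $L$ be an even lattice, whose form may be indefinite or degenerate. Fix a bimultiplicative function $\varepsilon:L\times L\to\{\pm1\}$ with $\varepsilon(\ga,\ga)=(-1)^{\la\ga,\ga\ra/2}$. As in \cite{FLM}, we have $V_L=\bigoplus_{\ga\in L}M(1)e^\ga$, where $M(1)$ is the symmetric algebra on the $h(-n)$ with $h\in\C\otimes L$ and $n>0$. For $f\in M(1)$,
\[
Y(e^\ga,z)fe^{\ga'}=\varepsilon(\ga,\ga')\,z^{\la\ga,\ga'\ra}\bigl(E^-(\ga,z)E^+(\ga,z)f\bigr)e^{\ga+\ga'},
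\]
where
\[
E^-(h,z)=\exp\Bigl(\sum_{n>0}\frac{h(-n)}nz^n\Bigr),\qquad
E^+(h,z)=\exp\Bigl(-\sum_{n>0}\frac{h(n)}nz^{-n}\Bigr).
\]
The weight of $e^\ga$ is $\la\ga,\ga\ra/2$, and $h(-n)$ raises weights by $n$.

\begin{rem}\label{unitary}
If $L$ is positive definite, $V_L$ is a unitary VOA \cite{DL}. Its antilinear involution $\theta$ sends $e^\ga$ to $e^{-\ga}$ and $h(-n)$ to $-h(-n)$ for real $h$. A subalgebra is \emph{unitary} if it is stable under $\theta$ and $L(1)$. Commutants of unitary subalgebras are unitary, and so are subalgebras generated by unitary subalgebras. Every unitary subalgebra is a simple unitary VOA with a conformal vector of its own \cite[Section 5.4]{CKLW}.
\end{rem}

\begin{df}
Let $\hgt:L\to\Z$ be additive, and give $M(1)e^\ga$ the \emph{height} $\hgt\ga$. For $0\ne v\in V_L$, the \emph{initial form} $\ini(v)$ is the nonzero component of $v$ of greatest height, and $\deg v$ is that height. We put $\ini(0)=0$ and $\deg0=-\infty$. For a subspace $X$, we write $\ini(X)$ for the span of the initial forms of its elements.
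\end{df}

An element of $\ini(X)$ that is homogeneous for the height is the initial form of an element of $X$. If $X$ is graded by weight with finite dimensional pieces, then $X$ and $\ini(X)$ have the same graded dimension. Since heights add under products, we have
\begin{equation}\label{top}
Y(u,z)v=Y(\ini(u),z)\ini(v)+(\text{terms of height}<\deg u+\deg v).
\end{equation}

\subsection{Principal subspaces}

\begin{nota}
Fix a basis $\{a_k\}$ of $\Q\otimes L$. Let $L^+$ be the set of $\ga=\sum m_ka_k\in L$ whose coordinates $m_k$ are nonnegative integers. For such $\ga$, take variables $x=(x_{k,s})$ with $1\le s\le m_k$, and put
\[
G_\ga(x)=\prod_{k,s}E^-(a_k,x_{k,s})\,e^\ga .
\]
Let $\cP_\ga$ be the span of the coefficients of $G_\ga(x)$, and put $\cP=\bigoplus_{\ga\in L^+}\cP_\ga$. A series in $x$ is called \emph{symmetric} if it is symmetric in $x_{k,1},\dots,x_{k,m_k}$ for each $k$.
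\end{nota}

\begin{lem}\label{schur}
\begin{enumerate}
\item The map $\xi\mapsto\xi(G_\ga(x))$ is a bijection from the linear forms on $\cP_\ga$ to the symmetric power series in $x$. In particular, $\cP_\ga$ has graded dimension $q^{\la\ga,\ga\ra/2}/\prod_k(q)_{m_k}$.
\item Let $\ga=\sum m_ka_k\in L$ with $m_k\in\Z$, and let $0\neq f\in M(1)$. Let $f_k(z)$ be obtained from $f$ by substituting $a_k(-n)-z^{-n}$ for $a_k(-n)$, for all $n>0$. If $z^{m_k}f_k(z)$ is a polynomial in $z$ for every $k$, then $\ga\in L^+$ and $fe^\ga\in\cP_\ga$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $M(1)$ with a tensor product of rings of symmetric functions, one for each $k$, by taking $a_k(-n)$ as the $n$-th power sum of the $k$-th ring. Give it the Hall pairing \cite[Chapter I]{Mac}. The coefficient of $e^\ga$ in $G_\ga(x)$ is the Cauchy kernel, so its pairing with a symmetric function $p$ is the specialization $p(x)$. Thus $\cP_\ga$ is the orthogonal complement of the kernel of this specialization, and (1) follows.

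The kernel is the ideal generated by the elementary symmetric functions $\mathsf e_{k,n}$ with $n>m_k$. If $\mathsf e_{k,n}^\perp$ denotes the adjoint of multiplication by $\mathsf e_{k,n}$, then
\[
f_k(z)=\sum_{n\ge0}(-z)^{-n}\,\mathsf e_{k,n}^\perp f .
\]
The term $n=0$ is $f$, so the hypothesis of (2) gives $m_k\ge0$. It also gives $\mathsf e_{k,n}^\perp f=0$ for $n>m_k$, which says that $f$ is orthogonal to the ideal.
\end{proof}

Let $\ga_1,\dots,\ga_r\in L^+$ have sum $\ga$. Write $x^i=(x^i_s)$ for the variables of $G_{\ga_i}$, and $a^i_s$ for the basis vector attached to $x^i_s$. Put
\[
\Delta_{ij}=(z_i-z_j)^{\la\ga_i,\ga_j\ra}\prod_{s,t}\Bigl(1+\frac{x^i_s-x^j_t}{z_i-z_j}\Bigr)^{\la a^i_s,a^j_t\ra}.
\]
This is a unit of $\C[(z_i-z_j)^{\pm1}][[x^i,x^j]]$.

\begin{lem}\label{product}
We have $\partial G_{\ga_i}(x^i)=\sum_s\partial G_{\ga_i}/\partial x^i_s$. Moreover, expanding in $|z_1|>\dots>|z_r|$,
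\begin{equation}\label{wick}
Y(G_{\ga_1}(x^1),z_1)\cdots Y(G_{\ga_r}(x^r),z_r)\vac
=\pm\prod_{i<j}\Delta_{ij}\cdot G_\ga(x^1+z_1,\dots,x^r+z_r).
\end{equation}
The coefficients of this series span $\cP_\ga$. In particular, $\cP$ is a subalgebra of $V_L$.
\end{lem}

\begin{proof}
The first formula follows from $[\partial,h(-n)]=nh(-n-1)$ and $\partial e^{\ga_i}=\ga_i(-1)e^{\ga_i}$. By the definition of the vertex operators, $Y(G_{\ga_i}(x^i),z)$ acts on $M(1)e^{\ga'}$ as
\[
\varepsilon(\ga_i,\ga')\prod_s(z+x^i_s)^{\la a^i_s,\ga'\ra}\prod_sE^-(a^i_s,z+x^i_s)\prod_sE^+(a^i_s,z+x^i_s),
\]
followed by the shift $e^{\ga'}\mapsto e^{\ga_i+\ga'}$. The relation
\[
E^+(a,z)E^-(b,w)=(1-w/z)^{\la a,b\ra}E^-(b,w)E^+(a,z)
\]
now gives \eqref{wick}. As the $\Delta_{ij}$ are units, a linear form kills the coefficients of \eqref{wick} if and only if it kills those of $G_\ga(x)$. So the two spans are equal.
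\end{proof}

\subsection{Ising vectors and Miyamoto involutions}

An \emph{Ising vector} of a nonzero vertex algebra $V$ is the image of the conformal vector under a homomorphism $L(\frac12,0)\to V$. When $V$ is a VOA, we require it to have weight two. Its Miyamoto involution $\tau_e$ is then the automorphism that is $-1$ on the copies of $L(\frac12,\frac1{16})$ and $1$ on the other isotypic components \cite{Mi}. It preserves every subalgebra containing $e$.

The simple VOA $U_{3C}$ has exactly three Ising vectors. Any two of them generate it, and the involution of each one exchanges the other two \cite{LYY2}.

\begin{df}
Two Ising vectors of $V$ form a \emph{pair of type $3C$} if they are the images of two of these three vectors under a homomorphism $U_{3C}\to V$. They form a \emph{pair of type $2B$} if their vertex operators commute. In that case they generate $U_{2B}=L(\frac12,0)\otimes L(\frac12,0)$.
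\end{df}

\section{Graphs and vertex algebras generated by Ising vectors}

\begin{nota}
Let $Q$ be a positive definite even lattice, and let $Q_0\subset Q$ be a root lattice of finite index. Let $\g=(V_{Q_0})_1$ be its Lie algebra, with simple roots $\be_1,\dots,\be_\ell$, fundamental weights $\be_j^*$ and Weyl vector $\rho$. Let $Q^+$ be the set of dominant elements of $Q$, and put $(q)_\lm=\prod_j(q)_{\la\lm,\be_j\ra}$ for $\lm\in Q^+$. Choose an integral bilinear form $B$ on $Q$ with $B(\lm,\lm)=\la\lm,\lm\ra/2$.

We call $Q=Q_0=E_8$ the \emph{Ising case}.
\end{nota}

\begin{nota}
Let $\Gamma$ be a simple graph with vertices $1,\dots,r$. Its root lattice is $R=\bigoplus\Z\al_i$, where $\la\al_i,\al_i\ra=2$, and for $i\neq j$ the product $\la\al_i,\al_j\ra$ is $-1$ if $i$ and $j$ are adjacent and $0$ otherwise. On $L=R\otimes Q$ we use
\begin{gather*}
\varepsilon(\al\otimes\lm,\al'\otimes\lm')=(-1)^{\la\al,\al'\ra B(\lm,\lm')},\\
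a_{ij}=\al_i\otimes\be_j^*,\qquad \hgt(\al_i\otimes\lm)=\la2\rho,\lm\ra .
\end{gather*}
The $a_{ij}$ form a basis of $\Q\otimes L$, and $L^+=\{\sum\al_i\otimes\lm_i\mid\lm_i\in Q^+\}$. We write $\cP(\Gamma)$ for the corresponding algebra $\cP$. All its heights are nonnegative.
\end{nota}

The same formula for $\varepsilon$, applied to $\Z^n\otimes Q$, defines $V_Q^{\otimes n}$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and realize $A_{n-1}$ by $\al_i=\epsilon_i-\epsilon_{i+1}$. Then $V_{A_{n-1}\otimes Q}$ is the commutant of the diagonal Heisenberg algebra in $V_Q^{\otimes n}$.

\begin{df}
Let $C_n\subset V_{A_{n-1}\otimes Q}$ be the commutant in $V_Q^{\otimes n}$ of the affine VOA generated by the diagonal copy of $\g$. Put $W=C_2$.

For a vertex $i$ of $\Gamma$, the function $\varepsilon$ is trivial on $\al_i\otimes Q$. So $A_1\otimes Q\cong\al_i\otimes Q$ induces an embedding $\iota_i:W\to V_L$. We define $\W_\Gamma$ to be the subalgebra of $V_L$ generated by $\iota_1(W),\dots,\iota_r(W)$.
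\end{df}

\begin{rem}\label{isingcase}
In the Ising case $W$ has central charge $16-\frac{31}2=\frac12$ and integral weights, so $W=L(\frac12,0)$. For $\al\in R$ of norm $2$, let $\omega_\al$ be the conformal vector of $V_{\al\otimes E_8}$, and put
\[
e(\al)=\frac1{16}\,\omega_\al+\frac1{32}\sum_{\be}e^{\al\otimes\be},
\]
where $\be$ runs over the roots of $E_8$. This is the Ising vector of \cite{DLMN}. The Sugawara formula shows that $e(\al_i)$ is the conformal vector of $\iota_i(W)$. We have $\W_{A_2}\cong U_{3C}$, with Ising vectors $e(\al_1)$, $e(\al_2)$ and $e(\al_1+\al_2)$ \cite[Section 3]{CL1}; see also \cite{GL}.

An isometry $\sigma$ of $R$ preserves $\varepsilon$. It therefore lifts to $V_L$ by $e^\ga\mapsto e^{(\sigma\otimes1)\ga}$, and the lift sends $e(\al)$ to $e(\sigma\al)$. The simple reflections map the generators of $\W_\Gamma$ into $\W_\Gamma$. Hence $e(\al)\in\W_\Gamma$ for every real root $\al$. For a Dynkin diagram, $\W_\Gamma$ is thus the algebra $\W_R$ of \cite{CL1}.
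\end{rem}

\begin{prop}\label{upper}
We have $\ini(C_n)\subset\cP(A_{n-1})$.
\end{prop}

\begin{proof}
Extend the height to $\Z^n\otimes Q$ by $\hgt(\epsilon_s\otimes\lm)=-s\la2\rho,\lm\ra$. The diagonal copy of $\g$ contains $X_j=\sum_se^{\epsilon_s\otimes\be_j}$. Since $(e^{\be_j})_{(-1)}e^{\be_j}=0$, the diagonal affine VOA contains
\[
u_{ij}=\frac1{i!}\bigl((X_j)_{(-1)}\bigr)^i\vac=\sum_{s_1<\dots<s_i}e^{(\epsilon_{s_1}+\dots+\epsilon_{s_i})\otimes\be_j}\qquad(1\le i<n).
\]
Its initial form is $e^{b_{ij}}$, where $b_{ij}=(\epsilon_1+\dots+\epsilon_i)\otimes\be_j$. Note that $\la b_{ij},a_{kl}\ra=\delta_{ik}\delta_{jl}$.

Let $v\in C_n$. Then $Y(u_{ij},z)v$ has no negative powers of $z$. By \eqref{top}, neither has $Y(e^{b_{ij}},z)\ini(v)$. The same holds for each nonzero component $fe^\ga$ of $\ini(v)$, since different components are mapped to different summands of $V_Q^{\otimes n}$.

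Write $\ga=\sum m_{ij}a_{ij}$, so that $m_{ij}=\la b_{ij},\ga\ra\in\Z$. Multiplying by the power series $E^-(b_{ij},z)^{-1}$, we find that $z^{m_{ij}}E^+(b_{ij},z)f$ has no negative powers of $z$. The operator $E^+(b_{ij},z)$ is exactly the substitution in Lemma \ref{schur}(2). Hence $fe^\ga\in\cP(A_{n-1})$.
\end{proof}

We now use the level two case of the identities of Cherednik and Feigin \cite{CF}. For $\nu\in Q_0^*/Q_0$, put
\[
\Theta_\nu=\sum_{\lm\in\nu}q^{\la\lm,\lm\ra/2}e^\lm,\qquad
\mu=\prod_{\be>0}\prod_{n\ge0}(1-q^ne^{\be})(1-q^{n+1}e^{-\be}),
\]
where $\be$ runs over the positive roots of $Q_0$. Let $\CT$ denote the coefficient of $e^0$. The identity is
\begin{equation}\label{CF}
\frac{\CT(\Theta_\nu\Theta_{-\nu}\,\mu)}{(q)_\infty^{\ell}}=\sum_{\lm\in\nu,\ \lm\text{ dominant}}\frac{q^{\la\lm,\lm\ra}}{(q)_\lm}.
\end{equation}
Both sides are multiplicative over the irreducible components of $Q_0$. For $E_8$ this is the formula for the Ising vacuum character that was conjectured in \cite{KKMM} and proved in \cite{WP}.

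\begin{prop}\label{rankone}
We have $\ini(W)=\cP(A_1)$.
\end{prop}

\begin{proof}
Let $\chi$ be the character of an integrable $\hat\g$-module of level two with finite dimensional weight spaces. By the Weyl--Kac formula, $(q)_\infty^\ell\CT(\chi\mu)$ is the graded multiplicity of the vacuum module in it. The character of $V_Q$ is $\sum_{\nu\in Q/Q_0}\Theta_\nu/(q)_\infty^\ell$. So \eqref{CF} shows that $W$ has graded dimension $\sum_{\lm\in Q^+}q^{\la\lm,\lm\ra}/(q)_\lm$. By Lemma \ref{schur}(1), this is also the graded dimension of $\cP(A_1)$. The inclusion of Proposition \ref{upper} is therefore an equality.
\end{proof}

\begin{df}
Let $V$ be a vertex algebra generated by the images of homomorphisms $\phi_1,\dots,\phi_r:W\to V$. Let $F_sV$ be the span of the vectors
\[
\phi_{i_1}(w_1)_{(n_1)}\cdots\phi_{i_p}(w_p)_{(n_p)}\vac\qquad\text{with }\deg w_1+\dots+\deg w_p\le s .
\]
We write $\mathrm{gr}\,V=\bigoplus_sF_sV/F_{s-1}V$.
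\end{df}

This filtration is exhaustive, and $F_{-1}V=0$ by Proposition \ref{rankone}. The iterate formula gives $(F_sV)_{(n)}F_tV\subset F_{s+t}V$ for all $n\in\Z$. Hence $\mathrm{gr}\,V$ is a vertex algebra. Elements of $F_s\W_\Gamma$ have degree at most $s$.

\begin{lem}\label{lower}
Let $\Gamma$ be any graph.
\begin{enumerate}
\item Every $v\in\cP(\Gamma)$ of height $s$ is the initial form of an element of $F_s\W_\Gamma$.
\item Let $X$ be a subspace of $V_L$ with $\W_\Gamma\subset X$ and $\ini(X)\subset\cP(\Gamma)$. Then $X=\W_\Gamma$. Moreover, taking the component of height $s$ on $F_s\W_\Gamma$ defines an isomorphism of vertex algebras $\mathrm{gr}\,\W_\Gamma\cong\cP(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{product}, $v$ is a linear combination of coefficients of products $Y(v_1,z_1)\cdots Y(v_r,z_r)\vac$, where $v_i\in\cP_{\al_i\otimes\lm_i}$ and the heights add up to $s$. By Proposition \ref{rankone}, $v_i=\ini(w_i)$ for some $w_i\in\iota_i(W)$. Replace each $v_i$ by $w_i$ and apply \eqref{top}.

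(2) Let $0\ne v\in X$ have degree $s$. Then $s\ge0$, and by (1) there is $v'\in F_s\W_\Gamma$ with $\deg(v-v')<s$. By induction on $s$ we get $v\in F_s\W_\Gamma$. So $X=\W_\Gamma$, and $F_s\W_\Gamma$ consists of all its elements of degree at most $s$. The last assertion follows from (1) and \eqref{top}.
\end{proof}

\begin{thm}\label{typeA}
We have $C_n=\W_{A_{n-1}}$ and $\mathrm{gr}\,\W_{A_{n-1}}\cong\cP(A_{n-1})$. In particular, the commutant of $L_{E_8}(n,0)$ in $V_{E_8}^{\otimes n}$ is generated by the $n-1$ Ising vectors $e(\al_i)$.
\end{thm}

\begin{proof}
The algebra $\iota_i(W)$ lies in the tensor factors $i$ and $i+1$, and it commutes with the diagonal copy of $\g$ in those factors. Hence $\W_{A_{n-1}}\subset C_n$. Now apply Proposition \ref{upper} and Lemma \ref{lower}(2).
\end{proof}

For $Q=A_1$ the generation statement is due to Jiang and Lin \cite{JL1}.

\section{Defining relations of $\W_\Gamma$}

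For vertices $i\ne j$, let $\Gamma_{ij}$ be the induced subgraph on $\{i,j\}$. The algebra $\W_{\Gamma_{ij}}\subset\W_\Gamma$ is $C_3$ if $i$ and $j$ are adjacent, and $W\otimes W$ otherwise. In both cases
\begin{equation}\label{ranktwo}
\mathrm{gr}\,\W_{\Gamma_{ij}}\cong\cP(\Gamma_{ij}).
\end{equation}
For $C_3$ this is Theorem \ref{typeA}. For $W\otimes W$ it follows from Lemma \ref{lower}(2), since $\ini(W\otimes W)=\ini(W)\otimes\ini(W)$.

\begin{df}
A \emph{$\Gamma$-system} in a vertex algebra $V$ is a family of homomorphisms $\phi_i:W\to V$, indexed by the vertices, with the following property. For all $i\ne j$ there is a homomorphism $\phi_{ij}:\W_{\Gamma_{ij}}\to V$ with $\phi_{ij}\iota_i=\phi_i$ and $\phi_{ij}\iota_j=\phi_j$.
\end{df}

In the Ising case, a $\Gamma$-system in a nonzero vertex algebra is the same thing as a family of Ising vectors with diagram $\Gamma$. Indeed, the automorphisms of $U_{3C}$ are transitive on ordered pairs of distinct Ising vectors.

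We first treat the principal subspaces. Write $\cP^{(i)}=\bigoplus_{\lm\in Q^+}\cP_{\al_i\otimes\lm}$ for the copy of $\cP(A_1)$ at the vertex $i$.

\begin{lem}\label{amalgam}
Let $U$ be a vertex algebra generated by the images of homomorphisms $\psi_i:\cP^{(i)}\to U$. Suppose that for all $i\neq j$, the maps $\psi_i$ and $\psi_j$ extend to a homomorphism $\psi_{ij}:\cP(\Gamma_{ij})\to U$. Then there is a surjective linear map $\Psi:\cP(\Gamma)\to U$ such that
\[
\Psi\bigl(Y(v_1,z_1)\cdots Y(v_r,z_r)\vac\bigr)=Y(\psi_1v_1,z_1)\cdots Y(\psi_rv_r,z_r)\vac
\]
for all $v_i\in\cP^{(i)}$.
\end{lem}

\begin{proof}
Fix $\ga=\sum\ga_i\in L^+$ with $\ga_i=\al_i\otimes\lm_i$, and write $G_i=G_{\ga_i}(x^i)$. Consider the two series
\[
S=Y(G_1,z_1)\cdots Y(G_r,z_r)\vac,\qquad
S'=Y(\psi_1G_1,z_1)\cdots Y(\psi_rG_r,z_r)\vac .
\]
The coefficients of $S$ span $\cP_\ga$ by Lemma \ref{product}. The coefficients of $S'$, as $\ga$ varies, span $U$ by Lemma \ref{ordered}. So it suffices to show that every linear relation among the coefficients of $S$ also holds among those of $S'$. For this, given a linear form $\xi$ on $U$, we shall find a linear form $\xi'$ on $\cP_\ga$ with $\xi'(S)=\xi(S')$.

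Let $A=\C[[z_1,\dots,z_r]]$, and let $A'$ be obtained from $A$ by inverting all $z_i-z_j$ with $i<j$. By locality, $\xi(S')$ is the expansion in $|z_1|>\dots>|z_r|$ of an element $\Phi\in A'[[x]]$. Permuting the operators in $S'$ changes only the region of expansion. Put
\[
f(x,z)=\Phi\Big/\prod_{i<j}\Delta_{ij}\ \in A'[[x]].
\]

We claim that $f\in A[[x]]$. Fix $i<j$, and move the $i$-th and $j$-th operators next to the vacuum. Applying $\psi_{ij}$ to \eqref{wick} gives
\[
Y(\psi_iG_i,z_i)Y(\psi_jG_j,z_j)\vac=\pm\Delta_{ij}\cdot\psi_{ij}\bigl(G_{\ga_i+\ga_j}(x^i+z_i,x^j+z_j)\bigr).
\]
The last factor is a power series in all its variables. So the expansion of $\Phi/\Delta_{ij}$ for this order, in which $|z_i|>|z_j|$, contains no negative power of $z_i$. Take a coefficient of $\Phi/\Delta_{ij}$ with respect to $x$, and clear its other denominators. We obtain $p/(z_i-z_j)^N$ with $p\in A$, and its expansion has no negative power of any variable. Hence $(z_i-z_j)^N$ divides $p$. Thus $\Phi/\Delta_{ij}$ has no pole along $z_i=z_j$. The other factors $\Delta_{kl}^{-1}$ have no pole there either, so neither has $f$. Since $A$ is a unique factorization domain, the claim follows.

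By the first formula of Lemma \ref{product}, the operators $\partial/\partial z_i-\sum_s\partial/\partial x^i_s$ annihilate $\Phi$. They also annihilate every $\Delta_{kl}$, and so they annihilate $f$. Therefore
\[
f(x,z)=f_0(x^1+z_1,\dots,x^r+z_r),\qquad\text{where } f_0(x)=f(x,0).
\]
The power series $f_0$ is symmetric, because the $G_i$ and the $\Delta_{ij}$ are. By Lemma \ref{schur}(1), there is a linear form $\xi'$ on $\cP_\ga$ with $\xi'(G_\ga(x))=\pm f_0(x)$, where we take the sign of \eqref{wick}. Then \eqref{wick} gives $\xi'(S)=\xi(S')$.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a finite simple graph.
\begin{enumerate}
\item For every $\Gamma$-system $(\phi_i)$ in a vertex algebra $V$, there is a unique homomorphism $\phi:\W_\Gamma\to V$ with $\phi\iota_i=\phi_i$ for all $i$.
\item We have $\ini(\W_\Gamma)=\cP(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
The maps $\tilde\phi_i=(\phi_i,\iota_i)$ form a $\Gamma$-system in the direct product $V\times\W_\Gamma$. Let $\tilde V$ be the subalgebra generated by their images, and let $\pi:\tilde V\to\W_\Gamma$ be the second projection, which is surjective. We shall prove that $\pi$ is injective. Then $\phi$ is $\pi^{-1}$ followed by the first projection, and its uniqueness is clear.

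Put $U=\mathrm{gr}\,\tilde V$. The homomorphisms $\tilde\phi_i$ and $\tilde\phi_{ij}$ respect the filtrations $F_s$, by the definition of those filtrations. By Proposition \ref{rankone} and \eqref{ranktwo}, they induce homomorphisms $\psi_i:\cP^{(i)}\to U$ and $\psi_{ij}:\cP(\Gamma_{ij})\to U$. These satisfy the hypotheses of Lemma \ref{amalgam}, so we get a surjection $\Psi:\cP(\Gamma)\to U$.

For $v\in F_s\tilde V$ we have $\deg\pi(v)\le s$. By \eqref{top}, taking the component of $\pi(v)$ of height $s$ defines a homomorphism $\bar\pi:U\to V_L$. The composite $\bar\pi\psi_i$ is the inclusion of $\cP^{(i)}$. By the formula for $\Psi$ and Lemma \ref{product}, $\bar\pi\Psi$ is the inclusion of $\cP(\Gamma)$. As $\Psi$ is surjective, $\bar\pi$ is injective and has image $\cP(\Gamma)$.

Now let $0\ne v\in\tilde V$, and take the least $s$ with $v\in F_s\tilde V$. The class $\bar v$ of $v$ in $U$ is nonzero. So $\pi(v)\ne0$ and $\ini(\pi(v))=\bar\pi(\bar v)\in\cP(\Gamma)$. This proves (1) and the inclusion $\ini(\W_\Gamma)\subset\cP(\Gamma)$. The opposite inclusion is Lemma \ref{lower}(1).
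\end{proof}

\section{Weyl groups and uniqueness}

\begin{thm}\label{dynkin}
Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$. Then $\W_\Gamma$ is a simple unitary VOA, and every $\Gamma$-system in a nonzero vertex algebra generates a subalgebra isomorphic to $\W_\Gamma$. Its graded dimension is
\[
\sum_{\lm_1,\dots,\lm_r\in Q^+}\frac{q^{\frac12\sum_{i,j}\la\al_i,\al_j\ra\la\lm_i,\lm_j\ra}}{(q)_{\lm_1}\cdots(q)_{\lm_r}} .
\]
\end{thm}

\begin{proof}
The lattice $L$ is positive definite. The algebra $W$ is the commutant of a unitary subalgebra of $V_Q^{\otimes2}$, so each $\iota_i(W)$ is a unitary subalgebra of $V_L$. By Remark \ref{unitary}, $\W_\Gamma$ is a simple unitary VOA. The homomorphism of Theorem \ref{main}(1) is therefore injective. The formula follows from Theorem \ref{main}(2) and Lemma \ref{schur}(1).
\end{proof}

\begin{cor}\label{weyl}
Let $R\ne A_1$ be a root lattice of type $A$, $D$ or $E$. Let $V$ be a VOA generated by a set $I$ of Ising vectors which satisfies the $(2B,3C)$ condition and is stable under all $\tau_e$, $e\in I$. Suppose that there is an isomorphism
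\[
\la\tau_e\mid e\in I\ra\ \cong\ \Weyl(R)/(\Weyl(R)\cap\la-1\ra)
\]
which maps $\{\tau_e\mid e\in I\}$ onto the images of the reflections. Then $V\cong\W_R$. In particular, $V$ is simple, unitary and of moonshine type.
\end{cor}

\begin{proof}
A pair $e,f\in I$ of type $2B$ has $\tau_ef=f$, so $\tau_e$ and $\tau_f$ commute. For a pair of type $3C$ they do not commute.

The map $e\mapsto\tau_e$ is injective on $I$. Indeed, suppose that $\tau_e=\tau_f$. This involution is nontrivial, so it moves some $x\in I$ to $y\ne x$. Then both $e$ and $f$ are the third Ising vector of the copy of $U_{3C}$ generated by $x$ and $y$.

Let $e_1,\dots,e_r\in I$ correspond to the simple reflections. By the first paragraph, their diagram is the Dynkin diagram of $R$. Every reflection is conjugate to a simple one. By injectivity, every $e\in I$ is therefore the image of some $e_i$ under a product of the $\tau_{e_j}$. Hence $e_1,\dots,e_r$ generate $V$, and Theorem \ref{dynkin} applies. The algebra $\W_R$ is of moonshine type by \cite{CL1}.
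\end{proof}

\begin{rem}
For $Q=Q_0=A_1$ we have $W=L(\frac12,0)$ and $C_3=U_{2A}$. Theorem \ref{dynkin} then gives the uniqueness theorem of \cite{JLY1,JLY2} for Weyl groups, with no hypothesis on the ambient algebra. For $Q=Q_0=A_{k-1}$, level-rank duality \cite{La,JL2} identifies $C_n$ with the parafermion VOA $K(\mathfrak{sl}_n,k)$. So this VOA is presented by a chain of $n-1$ copies of $K(\mathfrak{sl}_2,k)$, in which neighbours are related as in $K(\mathfrak{sl}_3,k)$ and the other pairs commute.
\end{rem}

\section{More about extended Dynkin diagrams}

We return to the Ising case. Let $R_0\ne A_1$ be a root lattice of type $A$, $D$ or $E$ with highest root $\vartheta$, and let $\Gamma$ be its extended Dynkin diagram. We write $\al_0$ for the additional simple root. Then $R=R_0\oplus\Z\delta$, where $\delta=\al_0+\vartheta$ spans the radical and has positive coefficients on all the simple roots.

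\begin{nota}
Put $\ft=\C\otimes E_8$, $\T=\mathrm{Hom}(E_8,\C^\times)$ and $\Sigma=\Weyl(E_8)$. The stabilizers of $g\in\T$ and $\lm\in E_8$ are denoted by $\Sigma_g$ and $\Sigma_\lm$.
\end{nota}

\begin{lem}\label{sigma}
The group $\Sigma$ acts on $V_L$ by automorphisms that lift its action on $L$ and satisfy $w(e^{\al\otimes\lm})=e^{\al\otimes w\lm}$ for all $\al\in R$ and $\lm\in E_8$. It fixes $\W_\Gamma$ pointwise. Moreover, $V_L$ has no negative weights, and $(\W_\Gamma)_n=(V_L)_n^\Sigma$ for $n=0,1$.
\end{lem}

\begin{proof}
Choose an integral bilinear form $B_R$ on $R$ with $B_R(\al,\al)=\la\al,\al\ra/2$, and let $B^t$ be the transpose of $B$. Put
\[
\tilde e^{\ga}=(-1)^{(B_R\otimes B^t)(\ga,\ga)}e^\ga .
\]
In this basis the cocycle takes the value $(-1)^{B_R(\al,\al')\la\lm,\lm'\ra}$ on the pair $(\al\otimes\lm,\al'\otimes\lm')$, so it is $\Sigma$-invariant. We let $w$ send $\tilde e^\ga$ to $\tilde e^{(1\otimes w)\ga}$. For $\ga=\al\otimes\lm$, the sign relating $\tilde e^\ga$ to $e^\ga$ depends only on the norms of $\al$ and $\lm$. This gives the stated formula, and so $w$ fixes each $e(\al_i)$.

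The lattice $R_0\otimes E_8$ has no vectors of norm $2$. Indeed, a vector of tensor rank $k$ lies in $R'\otimes Q'$ for sublattices $R'$ and $Q'$ of rank $k$. By the inequality of the means, its norm is at least $k(\det R'\det Q')^{1/k}$, which exceeds $2$. Thus $V_L$ has no negative weights, and
\[
(V_L)_0=\bigoplus_{\lm\in E_8}\C e^{\delta\otimes\lm},\qquad
(V_L)_1=\bigoplus_{\lm\in E_8}(R\otimes\ft)(-1)\,e^{\delta\otimes\lm}.
\]

Let $v$ be a $\Sigma$-invariant vector of weight $0$ or $1$. A nondominant $\lm$ has a conjugate of greater height, so only dominant $\lm$ occur in $\ini(v)$. The component at $\lm$ is fixed by $\Sigma_\lm$. The space $\ft^{\Sigma_\lm}$ is spanned by the $\be_j^*$ with $\la\lm,\be_j\ra>0$. For these $j$ and for all $i$, the coefficient of $a_{ij}$ in $\delta\otimes\lm$ is positive, so $a_{ij}(-1)e^{\delta\otimes\lm}\in\cP(\Gamma)$. Also $e^{\delta\otimes\lm}\in\cP(\Gamma)$. Hence $\ini(v)\in\cP(\Gamma)$.

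Put $X=\W_\Gamma+(V_L)_0^\Sigma+(V_L)_1^\Sigma$. It is graded by weight, so $\ini(X)\subset\cP(\Gamma)$ by the above and Theorem \ref{main}(2). Lemma \ref{lower}(2) gives $X=\W_\Gamma$.
\end{proof}

We have $V_L=V_{R_0\otimes E_8}\otimes V_{\delta\otimes E_8}$, and the second factor is a commutative vertex algebra whose weight zero part is $\C[\T]$. For $g\in\T$, let $\ev_g:V_L\to V_{R_0\otimes E_8}$ be the homomorphism which is the identity on the first factor, kills the positive weights of the second, and sends $e^{\delta\otimes\lm}$ to $g(\lm)\vac$. For a root $\al$ of $R_0$, put
\[
e_g(\al)=\ev_g\bigl(e(\al+\delta)\bigr)=\frac1{16}\,\omega_\al+\frac1{32}\sum_\be g(\be)\,e^{\al\otimes\be}.
\]

\begin{df}
Let $V(g)=\ev_g(\W_\Gamma)$. It is generated by $e_g(-\vartheta)$ and the vectors $e(\al_i)$ with $i\ne0$.
\end{df}

\begin{lem}\label{nine}
We have $V(g)_1=(R_0\otimes\ft^{\Sigma_g})(-1)\vac$. This space is zero for exactly nine $\Sigma$-orbits in $\T$. They are represented by $g=1$ and by $g(\lm)=\exp(2\pi\sqrt{-1}\la\be_j^*,\lm\ra/n_j)$, $1\le j\le8$, where $\sum n_j\be_j$ is the highest root of $E_8$.
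\end{lem}

\begin{proof}
By Lemma \ref{sigma}, $(\W_\Gamma)_1$ is the tensor product of $R$ with the space of $\Sigma$-equivariant regular maps $\T\to\ft$. The value of such a map at $g$ lies in $\ft^{\Sigma_g}$. Every vector of $\ft^{\Sigma_g}$ occurs, as one sees by interpolating on the finite orbit of $g$ and averaging. This proves the formula.

Write $g(\lm)=\exp(2\pi\sqrt{-1}\la y,\lm\ra)$ with $y\in\ft$. The imaginary part of $y$ is fixed by $\Sigma_g$, so we may assume that $y$ is real. The $\Sigma$-orbits of such $g$ correspond to the points $y$ of the closed fundamental alcove of the affine Weyl group $E_8\rtimes\Sigma$. The group $\Sigma_g$ is generated by the linear parts of the reflections in the walls through $y$. Hence $\ft^{\Sigma_g}=0$ if and only if $y$ is a vertex of the alcove.
\end{proof}

These nine elements correspond to the nodes of the affine $E_8$ diagram. For such a $g$, let $Q_g\subset E_8$ be the root lattice obtained by deleting the node, and let $nX$ be McKay's label of the node. The algebra $U_{nX}$ of \cite{LYY1} is the algebra $W$ attached to $Q=E_8$ and $Q_0=Q_g$. It is generated by $e(\al)$ and $e_g(\al)$, where $A_1=\Z\al$ \cite{LYY2}.

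\begin{thm}\label{affine}
Let $\Gamma$ be an extended Dynkin diagram other than $\tilde A_1$.
\begin{enumerate}
\item For each of the nine elements $g$ of Lemma \ref{nine}, $V(g)$ is a simple unitary VOA of moonshine type, generated by Ising vectors with diagram $\Gamma$. The generator at the additional vertex and the vector $e(\vartheta)$ generate $U_{nX}$.
\item Let $V$ be a moonshine type VOA generated by Ising vectors with diagram $\Gamma$. For exactly one of the nine elements $g$, there is a surjection $V\to V(g)$ preserving the generators. If $V$ is simple, then $V\cong V(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The values of $g$ are roots of unity, so the generators of $V(g)$ are fixed by $\theta$. They are also killed by $L(1)$. Thus $V(g)$ is a unitary subalgebra of $V_{R_0\otimes E_8}$, and it is a simple unitary VOA by Remark \ref{unitary}. Its weight one space vanishes by Lemma \ref{nine}. The generators have diagram $\Gamma$ because they are images of the generators of $\W_\Gamma$. Finally, $e_g(-\vartheta)$ and $e(\vartheta)=e(-\vartheta)$ are the two generators of $U_{nX}$ in $V_{\vartheta\otimes E_8}$.

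(2) Theorem \ref{main} gives a surjection $\phi:\W_\Gamma\to V$, which preserves weights. By Lemma \ref{sigma}, $(\W_\Gamma)_0=\C[\T]^\Sigma$. On this ring $\phi$ is a homomorphism to $V_0=\C$, so it is evaluation at a unique orbit $\Sigma g$. In particular, $V$ can map onto $V(g')$, preserving the generators, only if $g'\in\Sigma g$. We may take $g$ to be the representative listed in Lemma \ref{nine} if its orbit is one of the nine.

The kernels $J$ of $\phi$ and $J'$ of $\ev_g|_{\W_\Gamma}$ are graded ideals with the same weight zero part. Hence $\bar V=\W_\Gamma/(J+J')$ is nonzero. It is a quotient of both $V$ and $V(g)$, and $\bar V_1=0$.

Suppose that $V(g)_1\ne0$. The space $\ft^{\Sigma_g}$ is spanned by real vectors, so by Lemma \ref{nine} there is $v\in V(g)_1$ with $v_{(1)}v=\vac$. The image of $v$ in $\bar V$ is then nonzero, a contradiction. So $g$ is one of the nine elements, and $V(g)$ is simple by (1). It follows that $\bar V=V(g)$.
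\end{proof}

A graph on three vertices is either a union of Dynkin diagrams or the triangle $\tilde A_2$. Theorems \ref{dynkin} and \ref{affine} therefore classify the simple moonshine type VOAs generated by three Ising vectors that are pairwise of type $2B$ or $3C$.

For the node $3C$ and $\Gamma=\tilde A_{n-1}$, the algebra $V(g)$ is the one attached to the groups $3^k{:}S_n$ in \cite{CL1}, and to $3^2{:}2$ in \cite{CL2}. By Theorem \ref{affine}, it is the only simple moonshine type VOA generated by such a configuration. Chen and Lam describe it as a commutant. The same description holds at every node.

\begin{prop}\label{coset}
Let $\Gamma=\tilde A_{n-1}$ with $n\geq3$, and let $g$ be one of the nine elements. Then $V(g)$ is the commutant in $V_{E_8}^{\otimes n}$ of the diagonal affine algebra of type $Q_g$.
\end{prop}

\begin{proof}
Apply Theorem \ref{typeA} with $Q=E_8$ and $Q_0=Q_g$. The commutant is generated by $n-1$ copies of $U_{nX}$, hence by the vectors $e(\al_i)$ and $e_g(\al_i)$ with $1\le i<n$. These lie in $V(g)$, because $\al_i+\delta$ is a real root. Conversely, $e_g(-\vartheta)$ lies in the copy of $U_{nX}$ in the tensor factors $n$ and $1$, so it belongs to the commutant.
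\end{proof}

\begin{cor}\label{typeD}
For $n\ge4$, the VOA $\W_{D_n}$ is isomorphic to the commutant of $L_{D_8}(n,0)$ in $V_{E_8}^{\otimes n}$.
\end{cor}

\begin{proof}
Take the node $2B$. Then $g^2=1$ and $Q_g=D_8$, and $e(\al_1)$ commutes with $e_g(\al_1)$. Let $g$ act on the first tensor factor of $V_{E_8}^{\otimes n}$. This automorphism sends $e(\al_1)$ to $e_g(\al_1)$ and $e(\al_1+\al_2)$ to $e_g(\al_1+\al_2)$, and it fixes $e(\al_i)$ for $i\ge2$. Hence
\[
e_g(\al_1),\ e(\al_1),\ e(\al_2),\ \dots,\ e(\al_{n-1})
\]
have diagram $D_n$. By Theorem \ref{dynkin}, they generate a subalgebra $X\cong\W_{D_n}$ of $V(g)$.

The transposition of the tensor factors $i$ and $i+1$ sends each of these generators either to itself or to the third Ising vector of the copy of $U_{3C}$ that it generates with $e(\al_i)$. Here we use $e_g(-\al_1)=e_g(\al_1)$, which holds because $g^2=1$. So $X$ is stable under $S_n$ and contains $e_g(-\vartheta)$. Thus $X=V(g)$, and Proposition \ref{coset} completes the proof.
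\end{proof}

\begin{thebibliography}{KKMM}

\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, \emph{Mem. Amer. Math. Soc.} \textbf{254} (2018), no. 1213.

\bibitem[CL1]{CL1} H.-Y. Chen and C. H. Lam, Weyl groups and vertex operator algebras generated by Ising vectors satisfying $(2B,3C)$ condition, arXiv:1305.7307.

\bibitem[CL2]{CL2} H.-Y. Chen and C. H. Lam, An explicit Majorana representation of the group $3^2{:}2$ of $3C$-pure type, \emph{Pacific J. Math.} \textbf{271} (2014), 25--51.

\bibitem[CF]{CF} I. Cherednik and B. Feigin, Rogers--Ramanujan type identities and Nil-DAHA, \emph{Adv. Math.} \textbf{248} (2013), 1050--1088.

\bibitem[DLMN]{DLMN} C. Dong, H. Li, G. Mason and S. P. Norton, Associative subalgebras of the Griess algebra and related topics, in: \emph{The Monster and Lie algebras}, de Gruyter, Berlin, 1998.

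\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, \emph{J. Algebra} \textbf{397} (2014), 252--277.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} \textbf{28} (1994), 55--72.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem[GL]{GL} R. L. Griess and C. H. Lam, A moonshine path from $E_8$ to the Monster, \emph{J. Pure Appl. Algebra} \textbf{215} (2011), 927--948.

\bibitem[Iv]{Iv} A. A. Ivanov, \emph{The Monster group and Majorana involutions}, Cambridge University Press, 2009.

\bibitem[JLY1]{JLY1} C. Jiang, C. H. Lam and H. Yamauchi, Vertex operator algebras generated by Ising vectors of $\sigma$-type, \emph{Math. Z.} \textbf{293} (2019), 425--442.

\bibitem[JLY2]{JLY2} C. Jiang, C. H. Lam and H. Yamauchi, The classification of vertex operator algebras of OZ-type generated by Ising vectors of $\sigma$-type, \emph{Adv. Math.} (2025), arXiv:2312.09713.

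\bibitem[JL1]{JL1} C. Jiang and Z. Lin, The commutant of $L_{\widehat{\mathfrak{sl}}_2}(n,0)$ in the vertex operator algebra $L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes n}$, \emph{Adv. Math.} \textbf{301} (2016), 227--257.

\bibitem[JL2]{JL2} C. Jiang and Z. Lin, Tensor decomposition, parafermions, level-rank duality, and reciprocity law for vertex operator algebras, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022).

\bibitem[Ka]{Ka} K. Kawasetsu, The free generalized vertex algebras and generalized principal subspaces, \emph{J. Algebra} \textbf{444} (2015), 20--51.

\bibitem[KKMM]{KKMM} R. Kedem, T. R. Klassen, B. M. McCoy and E. Melzer, Fermionic quasi-particle representations for characters of $(G^{(1)})_1\times(G^{(1)})_1/(G^{(1)})_2$, \emph{Phys. Lett. B} \textbf{304} (1993), 263--270.

\bibitem[La]{La} C. H. Lam, A level-rank duality for parafermion vertex operator algebras of type $A$, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 4133--4140.

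\bibitem[LYY1]{LYY1} C. H. Lam, H. Yamada and H. Yamauchi, Vertex operator algebras, extended $E_8$ diagram, and McKay's observation on the Monster simple group, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 4107--4123.

\bibitem[LYY2]{LYY2} C. H. Lam, H. Yamada and H. Yamauchi, McKay's observation and vertex operator algebras generated by two conformal vectors of central charge $1/2$, \emph{Int. Math. Res. Pap.} (2005), no. 3, 117--181.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Ma]{Ma} A. Matsuo, 3-transposition groups of symplectic type and vertex operator algebras, \emph{J. Math. Soc. Japan} \textbf{57} (2005), 639--649.

\bibitem[MP]{MP} A. Milas and M. Penn, Lattice vertex algebras and combinatorial bases: general case and $\mathcal W$-algebras, \emph{New York J. Math.} \textbf{18} (2012), 621--650.

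\bibitem[Mi]{Mi} M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\bibitem[Ro]{Ro} M. Roitman, Combinatorics of free vertex algebras, \emph{J. Algebra} \textbf{255} (2002), 297--323.

\bibitem[Sa]{Sa} S. Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras, \emph{Int. Math. Res. Not.} (2007), Art. ID rnm030.

\bibitem[St]{St} A. V. Stoyanovsky, Lie algebra deformations and character formulas, \emph{Funct. Anal. Appl.} \textbf{32} (1998), 66--68.

\bibitem[WP]{WP} S. O. Warnaar and P. A. Pearce, Exceptional structure of the dilute $A_3$ model: $E_8$ and $E_7$ Rogers--Ramanujan identities, \emph{J. Phys. A} \textbf{27} (1994), L891--L897.

\end{thebibliography}
\end{document}
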